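\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Simplicity of spectra for generic Hecke operators on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Hecke operator $g_1+g_1^{-1}+\ldots+g_k+g_k^{-1}$, where $g_1,\ldots,g_k$ are elements of a compact connected Lie group $K$ and $k\geqslant 2$. We prove that for almost every choice of these elements its spectrum is simple in every irreducible representation of $K$, up to the doubling forced in symplectic representations. Its distinct eigenvalues on $L^2(K)$ are even linearly independent over $\overline{\Q}$, except when $k=2$ and $K$ has a simple factor of rank one, where this is false. Our main tool is an irreducibility theorem for the characteristic polynomial of the Hecke operator.
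\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hecke operators on compact groups}
Let $K$ be a compact connected Lie group, $k\geqslant 2$ and $g=(g_1,\ldots,g_k)\in K^k$. The Hecke operator, or averaging operator, of $g$ acts on $L^2(K)$ by
$$H(g)f(x)=\sum_{i=1}^k\big(f(g_ix)+f(g_i^{-1}x)\big).$$
By the Peter--Weyl theorem it is a direct sum of copies of the Hermitian matrices
$$H_V(g)=\sum_{i=1}^k\big(\pi(g_i)+\pi(g_i)^{-1}\big),$$
where $(V,\pi)$ runs over the irreducible complex representations of $K$. These operators appear in the equidistribution of points on spheres \cite{LPS}, in the spectral gap problem \cite{GJS,BG}, in quantum ergodicity \cite{BLL} and in the theory of quantum gates \cite{DS}.

The spectrum for generic $g$ was studied by Gamburd, Jakobson and Sarnak \cite{GJS} in the case $K=SU(2)$. Their experiments indicate that the eigenvalues of $H_V(g)$ repel each other like those of a Gaussian random matrix.

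\subsection{The multiplicity problem}
Two kinds of coincidences between eigenvalues occur for all $g$. The operators $H_V(g)$ and $H_{V^*}(g)$ have the same spectrum, and for symplectic $V$ every eigenvalue of $H_V(g)$ has even multiplicity. The problem we solve is whether a generic $g$ has any other coincidences. Random matrix statistics lead one to expect that it has none.

For $SU(2)$ the weights have multiplicity one, so commuting elements $g_i$ already give eigenvalues of multiplicity at most two in each $V$. For simple groups of higher rank the weight multiplicities are unbounded, while the number of parameters stays equal to $k\dim K$. As far as we know, the problem has not been solved for any of these groups.

The closest earlier results are the following. Dulian and Sawicki \cite{DS} show for $K=PU(d)$ that the rescaled matrices $H_V(g)$ converge in distribution to Gaussian matrices as $k\to\infty$. This gives generic simplicity for a fixed $V$ once $k$ exceeds a bound depending on $V$. For Laplace operators, generic simplicity is due to Uhlenbeck \cite{U}, and its version with a finite symmetry group is treated in \cite{Z,MS}. Guillemin asked the corresponding question for left-invariant metrics on $K$, and Schueth \cite{S} answered it for groups all of whose simple factors have rank one. Letting the $g_i$ tend to the identity, one deduces from her theorem the solution of our problem for these groups when $k\geqslant\dim K$.

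\subsection{Main results}
Two elements are enough for all groups and all representations at once.

\begin{lettertheorem}\label{introsimple}
Let $K$ be a compact connected Lie group and $k\geqslant 2$. For Haar-almost every $g\in K^k$ the following holds for all irreducible representations $V$, $V'$.
\begin{enumerate}
\item The eigenvalues of $H_V(g)$ are simple if $V$ is not symplectic, and have multiplicity exactly two if $V$ is symplectic.
\item $H_V(g)$ and $H_{V'}(g)$ have no common eigenvalue unless $V'\simeq V$ or $V'\simeq V^*$.
\end{enumerate}
Thus every eigenspace of $H(g)$ in $L^2(K,\R)$ is irreducible under right translations.
\end{lettertheorem}

Let $G$ be the complexification of $K$. The formula for $H_V(g)$ makes sense for $g\in G^k$. We put $P_V=\det(t-H_V)\in\C[G^k][t]$ if $V$ is not symplectic. If $V$ is symplectic, this determinant is the square of a monic polynomial, and $P_V$ denotes that polynomial.

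We call $V$ \emph{special} if it is non-trivial and orthogonal, and every simple factor of $G$ which acts non-trivially on $V$ has rank one.

\begin{lettertheorem}\label{introirr}
Let $G$ be a connected complex reductive group, $V$ an irreducible representation and $k\geqslant 2$. Then $P_V$ is irreducible over $\C(G^k)$, except possibly when $k=2$ and $V$ is special. In that case it is irreducible or a product of two distinct irreducible polynomials.
\end{lettertheorem}

Irreducibility lets us exclude all linear relations between eigenvalues.

\begin{lettertheorem}\label{introindep}
Suppose that $k\geqslant 3$, or that $k=2$ and $K$ has no simple factor of rank one. Then for almost every $g\in K^k$ the distinct eigenvalues of $H(g)$ on $L^2(K)$ are linearly independent over $\overline{\Q}$.
\end{lettertheorem}

\begin{remark}
The exceptions are necessary. Given two rotations $g_1,g_2\in SO(3)$, let $\sigma$ be the half-turn about a line perpendicular to both axes. Then $\sigma g_i\sigma=g_i^{-1}$, so $\sigma$ commutes with the Hecke operator. Since $\sigma$ depends rationally on $(g_1,g_2)$, the polynomial $P_V$ is reducible for the space $V$ of spherical harmonics of degree $\ell\geqslant 1$. The elements $\sigma g_i^{\pm1}$ are half-turns, so $\operatorname{tr}\pi(\sigma)H_V(g)=4(-1)^\ell$. This is a linear relation between the eigenvalues on $V$ and the eigenvalue $4$ on constants. Every $K$ with a simple factor of rank one has $SO(3)$ as a quotient.
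\end{remark}

The main step of the proof is the following. For commuting $g_i$ the eigenvalues are labelled by weights, so each factor of $P_V$ has a set of weights. We show that this set always contains the highest weight. Indeed, if it contains $\mu$ but not $\mu+\alpha$, then the roots of the factor labelled by $\mu$ have a holomorphic sum even at complex points where the levels $\mu$ and $\mu+\alpha$ cross. Second order perturbation theory and the positivity of the operators $f_\alpha e_\alpha$ then produce a singular vector of weight $\mu$. The idea of joining energy levels through their complex crossings goes back to Bender and Wu \cite{BW}.

\subsection{The Galois group problem}
Theorem \ref{introirr} resembles the irreducibility part of Maeda's conjecture on Hecke operators acting on cusp forms \cite{HM}. The other part of that conjecture suggests asking whether the Galois group of $P_V$ is the full symmetric group for non-special $V$. We do not decide this. We also make no claim about spacing distributions, or about any prescribed arithmetic $g$.

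\subsection{Plan of the paper}
In section \ref{secprelim} we fix notation and define the weights of a factor of $P_V$.

In section \ref{secpert} we collect three lemmas on perturbations and crossings of eigenvalues.

In section \ref{secweights} we prove that every factor contains the highest weight. This gives Theorem \ref{introirr} for representations which are not orthogonal.

In section \ref{secorth} we treat orthogonal representations by sending the $g_i$ to infinity in $G$.

In section \ref{secindep} we prove that the roots of the polynomials $P_V$ are linearly independent.

In section \ref{secfinal} we return to the compact group, prove Theorems \ref{introsimple} and \ref{introindep}, and apply them to spheres.

\section{Preliminaries}\label{secprelim}

Each of the three theorems follows from its version for a finite cover of the group. So we assume that $G$ is the product of a torus and of simply connected simple groups.

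Let $T\subset G$ be the complexification of a maximal torus of $K$, and $W$ the Weyl group, with longest element $w_0$. Let $\alpha_i$ be the simple roots and $\omega_i$ the fundamental weights. We choose Chevalley generators $e_i,f_i$ which are adjoint to each other for $K$-invariant Hermitian forms. For a weight $\mu$ we write $\mu_i=\la\mu,\alpha_i^\vee\ra$. Lengths of weights are measured with a $W$-invariant inner product. A cocharacter $\xi\colon\C^\times\to T$ is called \emph{positive} if $\la\alpha_i,\xi\ra>0$ for all $i$. Any finite set of weights is separated by some positive cocharacter.

Throughout, $V$ is an irreducible representation with highest weight $\lambda$ and weight spaces $V[\mu]$. Its weights of maximal length form the orbit $W\lambda$. In particular $-\lambda$ is a weight of $V$ if and only if $V$ is self-dual.

The operator $H_{V^*}$ is the transpose of $H_V$, so $P_{V^*}=P_V$. If $V$ has an invariant symplectic form with matrix $J$, then $J(t-H_V)$ is skew-symmetric. In this case $P_V=\operatorname{Pf}(J(t-H_V))/\operatorname{Pf}(J)$.

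By a \emph{factor} we mean a non-constant monic divisor $p$ of $\det(t-H_V)$ in $\C(G^k)[t]$. The ring $\C[G^k]$ is integrally closed, so the coefficients of $p$ are regular functions on $G^k$. The connected group $G$ acts on $G^k$ by simultaneous conjugation and permutes the finitely many factors. Hence it fixes each of them.

For $g\in T^k$ the operator $H_V(g)$ acts on $V[\mu]$ by the scalar $\sum_i(\mu(g_i)+\mu(g_i)^{-1})$. This function on $T^k$ determines $\mu$ up to sign. Therefore the restriction of a factor to $T^k$ has a unique expression
$$p|_{T^k}=\prod_{\{\mu,-\mu\}}\Big(t-\sum_{i=1}^k\big(\mu(g_i)+\mu(g_i)^{-1}\big)\Big)^{n_p(\mu)},\qquad n_p(\mu)=n_p(-\mu).$$
We call $\mu$ a \emph{weight of $p$} if $n_p(\mu)>0$. The weights of $p$ are weights of $V\oplus V^*$. The function $n_p$ is additive in $p$, and it is $W$-invariant because $p$ is invariant under conjugation. For $p=\det(t-H_V)$ it equals $\dim(V[\mu]+V[-\mu])$. Hence
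\begin{equation}\label{topmult}
n_{P_V}(\lambda)=\begin{cases}2&\text{if $V$ is non-trivial and orthogonal,}\\ 1&\text{otherwise.}\end{cases}
\end{equation}

\section{Perturbations and crossings}\label{secpert}

The first two lemmas are standard, see \cite[Chapter II]{K}. Eigenvalues are counted with algebraic multiplicities. For a projection $\Pi$ we regard $\Pi M\Pi$ as an operator on the image of $\Pi$.

\begin{lemma}\label{second}
Let $H(\varepsilon)=H_0+\varepsilon H_1+\varepsilon^2H_2+O(\varepsilon^3)$ be a holomorphic family of matrices. Suppose that $H_0$ is diagonalizable, with distinct eigenvalues $E_l$ and spectral projections $\Pi_l$, and that $\Pi_mH_1\Pi_m=0$. Then the eigenvalues of $H(\varepsilon)$ which tend to $E_m$ are $E_m+\varepsilon^2\kappa+o(\varepsilon^2)$, where $\kappa$ runs over the eigenvalues of
$$Q=\Pi_mH_2\Pi_m+\sum_{l\neq m}\frac{\Pi_mH_1\Pi_lH_1\Pi_m}{E_m-E_l}.$$
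\end{lemma}

\begin{proof}
Put $t=E_m+\varepsilon^2\kappa$ with $\kappa$ in a large disc. For small $\varepsilon$ the block of $t-H(\varepsilon)$ on $\ker\Pi_m$ is invertible. Its Schur complement is $\varepsilon^2(\kappa-Q+O(\varepsilon))$. It remains to apply Rouch\'e's theorem to the determinant.
\end{proof}

\begin{lemma}\label{large}
Let $\Pi_j$ be the projections of a direct sum decomposition. Suppose that, as $z\to\infty$, the numbers $L_j(z)$ satisfy $|L_j-L_l|\to\infty$ for $j\neq l$, and the matrices $M(z)$ tend to $M$. Then the eigenvalues of $\sum_jL_j\Pi_j+M(z)$ are $L_j+\sigma+o(1)$, where $\sigma$ runs over the eigenvalues of $\Pi_jM\Pi_j$. The error is uniform in additional parameters if $M$ is bounded and $M(z)\to M$ uniformly in them.
\end{lemma}

\begin{proof}
Put $t=L_j+\sigma$ with $\sigma$ in a large disc. The block of $t-\sum_lL_l\Pi_l-M(z)$ on $\ker\Pi_j$ has inverse $o(1)$. So its Schur complement is $\sigma-\Pi_jM\Pi_j+o(1)$. Rouch\'e's theorem gives $\operatorname{rk}\Pi_j$ eigenvalues of the stated form for each $j$, and these are all the eigenvalues.
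\end{proof}

For $m\in\mathbb Z$ define functions of $(x,y)\in(\C^\times)^2$ by
$$a_m=x^m+x^{-m},\qquad b_m=y^m+y^{-m},\qquad E_m=a_m+b_m.$$
Put
$$\varphi(m,l)=\frac{(a_m-a_l)(b_m-b_l)}{E_m-E_l}\quad\text{if }|l|\neq|m|,\qquad\varphi(m,\pm m)=0.$$

\begin{lemma}\label{crossing}
Let $0\leqslant m<m'$. There is a point of $(\C^\times)^2$ at which $E_m=E_{m'}$, $a_m\neq a_{m'}$, and $E_m\neq E_l$ for all $l\neq m$ with $0\leqslant l<m'$. As $(x,y)$ tends to this point, $|\varphi(m,m')|\to\infty$.
\end{lemma}

\begin{proof}
Write $y=\zeta x$. The function $x^{-m'}(E_{m'}-E_m)$ is holomorphic in $(x^{-1},\zeta)$ and equals $1+\zeta^{m'}$ at $x=\infty$. The number $\zeta_0=\exp(\pi\sqrt{-1}/m')$ is a simple zero of $1+\zeta^{m'}$. So the curve $E_m=E_{m'}$ has a branch on which $x\to\infty$ and $\zeta\to\zeta_0$.

For $l$ as in the statement put $n=\max(l,m)$, so that $0<n<m'$. Along this branch
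$$x^{-n}(E_m-E_l)\to\pm(1+\zeta_0^n)\neq0,$$
and $a_{m'}-a_m\to\infty$. Hence any point of the branch with large $|x|$ has the required properties. At such a point the denominator of $\varphi(m,m')$ vanishes, and the numerator equals $-(a_m-a_{m'})^2\neq0$.
\end{proof}

\section{Weights of a factor of the characteristic polynomial}\label{secweights}

The aim of this section is the following statement.

\begin{proposition}\label{highest}
Every factor $p$ of $\det(t-H_V)$ satisfies $n_p(\lambda)>0$.
\end{proposition}

Fix a positive cocharacter $\xi$ which separates the weights of $V\oplus V^*$, and put $d_i=\la\alpha_i,\xi\ra$. For $Y\in\operatorname{Lie}G$ consider the tuple
\begin{equation}\label{family}
g_1=\xi(x),\qquad g_2=\exp(Y)\,\xi(y)\exp(-Y),\qquad g_3=\ldots=g_k=1.
\end{equation}
The elements $g_3,\ldots,g_k$ add the constant $2(k-2)$ to all eigenvalues, and we omit it. For $l\geqslant0$ let $\Pi_l$ be the projection onto the sum of the weight spaces $V[\nu]$ with $|\la\nu,\xi\ra|=l$. Then
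$$H_V=A+e^YBe^{-Y},\qquad A=\sum_la_l\Pi_l,\qquad B=\sum_lb_l\Pi_l.$$

Let $\mu$ be a dominant weight of $p$ with $m=\la\mu,\xi\ra\geqslant0$. Put $n=n_p(\mu)$ and $U=V[\mu]+V[-\mu]$. Thus $U$ is the image of $\Pi_m$. We use two Zariski open subsets of $(\C^\times)^2$:
\begin{align*}
\Omega_p&=\{E_m\neq E_{\la\nu,\xi\ra}\text{ for all weights $\nu\neq\pm\mu$ of $p$}\},\\
\Omega&=\{E_m\neq E_l\text{ for all $l\neq m$ with $0\leqslant l\leqslant L$}\}.
\end{align*}
Here $L$ exceeds all the numbers $m+d_i$ and all $|\la\nu,\xi\ra|$ for weights $\nu$ of $V$. The set $\Omega$ is dense, connected and contained in $\Omega_p$.

Put $\varphi_i^\pm=\varphi(m,m\pm d_i)$ and $\gamma_i=\varphi_i^++\varphi_i^-$. These functions are holomorphic on $\Omega$. Let $N_i$ be the operator on $U$ which equals $f_ie_i$ on $V[\mu]$ and $e_if_i$ on $V[-\mu]$. The two definitions agree if $\mu=0$. Each $N_i$ is Hermitian and positive semidefinite.

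Let $I$ index the simple roots of one simple factor of $G$. For $s\in\C^I$ put
$$Y_s=\sum_{i\in I}(e_i+s_if_i).$$

\begin{lemma}\label{effective}
Let $(x,y)\in\Omega$ and $Y=\varepsilon Y_s$. The eigenvalues of $H_V$ which tend to $E_m$ as $\varepsilon\to0$ are $E_m+\varepsilon^2\kappa+o(\varepsilon^2)$, where $\kappa$ runs over the eigenvalues of an operator $Q_s$ on $U$. We have
\begin{equation}\label{Qs}
Q_s=\sum_{i\in I}s_i\big(\gamma_iN_i+\mu_i\varphi_i^-\big),
\end{equation}
unless $I=\{i\}$ and $\mu=\alpha_i$. In that case one has to add a term $\varphi_i^-C_s$, where the operator $C_s$ does not depend on $(x,y)$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{second} with $H_1=[Y_s,B]$ and $H_2=\frac12[Y_s,[Y_s,B]]$. Since $B$ is scalar on $U$, we have $\Pi_mH_1\Pi_m=0$. Moreover,
\begin{align*}
\Pi_mH_2\Pi_m&=\sum_l(b_m-b_l)\,\Pi_mY_s\Pi_lY_s\Pi_m,\\
\Pi_mH_1\Pi_lH_1\Pi_m&=-(b_m-b_l)^2\,\Pi_mY_s\Pi_lY_s\Pi_m.
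\end{align*}
Hence $Q_s=\sum_l\varphi(m,l)\,\Pi_mY_s\Pi_lY_s\Pi_m$.

The part of $Q_s$ which preserves weights acts on $V[\mu]$ by $\sum_is_i(\varphi_i^+f_ie_i+\varphi_i^-e_if_i)$. It acts on $V[-\mu]$ by the same expression with $e_i$ and $f_i$ interchanged. By the commutation relation between $e_i$ and $f_i$, this part is the right-hand side of (\ref{Qs}).

The remaining part exchanges $V[\mu]$ and $V[-\mu]$. It vanishes unless $\mu\neq0$ and $2\mu=\pm\alpha_i\pm\alpha_j$ for some $i,j\in I$. A non-zero dominant weight of a simple group has positive coefficients at all simple roots. So in this situation either $I=\{i\}$ and $\mu=\alpha_i$, or $I=\{i,j\}$ has two elements and $2\mu=\alpha_i+\alpha_j$. The second case is impossible, since $\alpha_i+\alpha_j$ takes the value $1$ on one of the two simple coroots. In the first case the exchange passes through $V[0]$, so its coefficient is $\varphi(m,0)=\varphi_i^-$.
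\end{proof}

The operator $Q_s$ may have poles wherever $E_m$ meets another level of $V$. The next lemma says that the contribution of $p$ can have poles only where $E_m$ meets another level of $p$.

\begin{lemma}\label{trace}
There are holomorphic functions $\tau_i$, $i\in I$, on $\Omega_p$ with the following property. For all $(x,y)\in\Omega$ and $s\in\C^I$, the number $\sum_is_i\tau_i(x,y)$ is the sum of $n$ of the eigenvalues of $Q_s$.
\end{lemma}

\begin{proof}
Evaluate $p$ at the tuple (\ref{family}). For $(x,y)\in\Omega_p$ and $Y=0$, the number $E_m$ is a root of multiplicity exactly $n$. The sum of the $n$ nearby roots is a contour integral of $t\,\partial_tp/p$. So it is a holomorphic function of $(x,y,Y)$ near $\Omega_p\times\{0\}$.

Since $p$ is invariant under conjugation, this function is invariant under the adjoint action of $T$ on $Y$. Restrict it to $Y=\sum_{i\in I}(r_ie_i+s_if_i)$. By the invariance, its Taylor expansion in $(r,s)$ has no linear term, and the quadratic term has the form $\sum_ir_is_i\tau_i(x,y)$. For $(x,y)\in\Omega$ the $n$ roots are among the eigenvalues described in Lemma \ref{effective}. Comparing the coefficients of $\varepsilon^2$ gives the claim.
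\end{proof}

\begin{proof}[Proof of Proposition \ref{highest}]
Let $\mu$ be the weight of $p$ for which $m=\la\mu,\xi\ra$ is maximal. The set of weights of $p$ is stable under $W$ and under $-1$, so $\mu$ is dominant and $m\geqslant0$. We claim that for each simple factor of $G$ the operators $N_i$, $i\in I$, have a common non-zero null vector in $U$.

Fix $i\in I$, and take the point given by Lemma \ref{crossing} for $m'=m+d_i$. Every weight $\nu\neq\pm\mu$ of $p$ has $|\la\nu,\xi\ra|<m$, so this point lies in $\Omega_p$. If $m>0$, then $|m-d_i|<m'$, so $\varphi_i^-$ is bounded near the point. If $m=0$, then $\mu=0$ and $\varphi_i^-=\varphi_i^+$. In both cases, as $(x,y)\in\Omega$ tends to the point,
\begin{equation}\label{pole}
|\gamma_i|\to\infty,\qquad\text{while $\tau_i$ and $\mu_i\varphi_i^-$ stay bounded.}
\end{equation}

Suppose first that $I=\{i\}$ and $\mu=\alpha_i$. The restriction of $V$ to this factor $SL_2$ is isotypic, so $N_i$ is a scalar. Lemmas \ref{effective} and \ref{trace} with $s_i=1$ give $\tau_i=n\gamma_iN_i+O(1)$ near the point. Hence $N_i=0$.

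In all other cases formula (\ref{Qs}) holds. Take for $s$ the $i$-th basis vector. By Lemma \ref{trace}, at each point of $\Omega$ we have $\tau_i-n\mu_i\varphi_i^-=\gamma_i\sigma$, where $\sigma$ is a sum of $n$ eigenvalues of $N_i$. There are finitely many such sums, so (\ref{pole}) forces $\sigma=0$ near the point. By analytic continuation,
$$\tau_i=n\mu_i\varphi_i^-\quad\text{on $\Omega$, for all $i\in I$.}$$
Now choose a point of $\Omega$ where no $\gamma_i$ vanishes, and put $s_i=1/\gamma_i$. Then
$$Q_s=\sum_{i\in I}N_i+\frac1n\sum_{i\in I}s_i\tau_i.$$
By Lemma \ref{trace}, some $n$ eigenvalues of $\sum_iN_i$ add up to zero. Since $n\geqslant1$ and the $N_i$ are positive semidefinite, they have a common non-zero null vector. This proves the claim.

The highest weight of $V^*$ is $-w_0\lambda$, and $n_p(-w_0\lambda)=n_p(\lambda)$. So we may replace $V$ by $V^*$ if necessary and assume that $\mu$ is a weight of $V$. Write $V$ as the tensor product of a character of the central torus and irreducible representations $V_I$ of the simple factors.

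By the claim, either $V[\mu]$ contains a non-zero vector killed by all $e_i$, $i\in I$, or $V[-\mu]$ contains a non-zero vector killed by all $f_i$, $i\in I$. So the restriction of $\mu$ to this simple factor is the highest weight of $V_I$ or of $V_I^*$. In either case it is a dominant weight of $V_I$ of maximal length, hence the highest weight of $V_I$. This holds for every simple factor, so $\mu=\lambda$.
\end{proof}

\begin{corol}\label{atmosttwo}
If $V$ is trivial or not orthogonal, then $P_V$ is irreducible. Otherwise $P_V$ is a product of at most two irreducible polynomials. The polynomials $P_V$ and $P_{V'}$ are coprime unless $V'\simeq V$ or $V'\simeq V^*$.
\end{corol}

\begin{proof}
The first two statements follow from Proposition \ref{highest} and (\ref{topmult}). A common factor of $P_V$ and $P_{V'}$ has both highest weights $\lambda$, $\lambda'$ among its weights. So $\lambda'$ is a weight of $V\oplus V^*$ and $\lambda$ is a weight of $V'\oplus V'^*$. Then $\lambda$ and $\lambda'$ have the same length, and $\lambda'\in\pm W\lambda$.
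\end{proof}

For orthogonal representations we need one more weight. We call a simple root $\alpha_i$ \emph{admissible} if $\lambda_i>0$ and $\alpha_i$ belongs to a simple factor of rank at least two. A non-trivial orthogonal $V$ has an admissible root if and only if it is not special. For admissible $\alpha_i$, the weight $\lambda-\alpha_i$ of $V$ has multiplicity one. It differs from $0$ and $-\lambda$, because $\alpha_i$ is not dominant.

\begin{proposition}\label{next}
Let $V$ be orthogonal and $\alpha_i$ admissible. Then every factor $p$ of $P_V$ satisfies $n_p(\lambda-\alpha_i)>0$.
\end{proposition}

\begin{proof}
Apply Lemmas \ref{effective} and \ref{trace} to $\mu=\lambda$. Since $V$ is self-dual, all weights $\nu\neq\pm\lambda$ of $V$ satisfy $|\la\nu,\xi\ra|<m$. In particular $l=|m-d_i|<m$. We have $N_i=0$, so $\tau_i=n\lambda_i\varphi(m,l)$ on $\Omega$. This function is unbounded near the point given by Lemma \ref{crossing} for the pair $l<m$. But if $\lambda-\alpha_i$ were not a weight of $p$, this point would lie in $\Omega_p$.
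\end{proof}

\section{Orthogonal representations}\label{secorth}

In this section $V$ is non-trivial and has an invariant symmetric bilinear form $(\cdot,\cdot)$. The central torus then acts trivially. Choose $v_\pm\in V[\pm\lambda]$ with $(v_+,v_-)=1$. From now on $\Pi_0$ denotes the projection onto $V[\lambda]\oplus V[-\lambda]$ along the other weight spaces. Thus
$$\Pi_0=(v_-,\cdot)\,v_++(v_+,\cdot)\,v_-.$$

First suppose that $V$ has an admissible root $\alpha_i$. Let $\Pi_1$ now denote the projection onto $V[\lambda-\alpha_i]\oplus V[\alpha_i-\lambda]$, and put $\Pi_2=1-\Pi_0-\Pi_1$. For $v,w$ in the cone $\mathcal C=Gv_+$ put
$$\beta_j(v,w)=(\Pi_jv,w),\qquad r_j(v)=(\Pi_jv,v),\qquad q(v)=\frac{r_1(v)}{r_0(v)}.$$
The vectors of $\mathcal C$ are isotropic, so $r_0+r_1+r_2=0$.

\begin{lemma}\label{minors}
The rational function $u\mapsto q(uv_+)\,q(uv_-)$ on $G$ has a pole of order one along some hypersurface. In particular $q$ is not constant on $\mathcal C$.
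\end{lemma}

\begin{proof}
We may assume that $G$ is semisimple and simply connected. Then $\C[G]$ is a unique factorization domain whose units are constants. Let $v_{\omega_j}$ be a highest weight vector of the fundamental representation $V_{\omega_j}$. For $\nu\in W\omega_j$ let $\Delta_\nu(u)$ be the coordinate of $uv_{\omega_j}$ along the line of weight $\nu$. These functions are generalized minors in the sense of \cite{FZ}.

They are irreducible in $\C[G]$. Indeed, $\Delta_\nu$ is a translate of $\Delta_{\omega_j}$ up to a scalar. Any divisor of $\Delta_{\omega_j}$ is semi-invariant under the negative Borel subgroup on the left and the positive one on the right. So it is proportional to the highest matrix coefficient of an irreducible representation. It remains to note that $\omega_j$ is not a sum of two non-zero dominant weights.

Embed $V$ in $\bigotimes_jV_{\omega_j}^{\otimes\lambda_j}$ so that $v_+$ is a product of highest weight vectors. The weight $\lambda-\alpha_i$ arises only by lowering one tensor factor from $\omega_i$ to $\omega'=\omega_i-\alpha_i$. Similarly, the weight $\alpha_i-\lambda$ arises only by raising one factor of the lowest weight vector from $-\omega_i$ to $-\omega'$. Therefore, up to a non-zero constant,
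$$q(uv_+)=\frac{\Delta_{\omega'}(u)\,\Delta_{-\omega'}(u)}{\Delta_{\omega_i}(u)\,\Delta_{-\omega_i}(u)}.$$
The function $q(uv_-)$ is obtained by replacing $u$ with $u\dot w_0$, where $\dot w_0$ represents $w_0$.

The four weights $\pm\omega_i,\pm\omega'$ are distinct, because $\alpha_i\neq2\omega_i$ in rank at least two. Under right translations by $T$, the functions $\Delta_\nu(u)$ have fundamental weights, and the functions $\Delta_\nu(u\dot w_0)$ have the negatives of fundamental weights. So the eight irreducible functions which occur in $q(uv_+)q(uv_-)$ have distinct $T\times T$-weights, and no two of them are proportional.
\end{proof}

We now describe a degeneration of $H_V$ in which $q$ appears. Choose a new positive cocharacter $\xi$ such that $\la\alpha_j,\xi\ra$ is much larger than $\la\alpha_i,\xi\ra$ for all $j\neq i$. Put $m_0=\la\lambda,\xi\ra$ and $m_1=\la\lambda-\alpha_i,\xi\ra$. The coefficients of $\lambda$ in the basis of simple roots are non-negative, and they are positive at the neighbours of $\alpha_i$. Hence $m_0>m_1>0$. All weights $\nu$ of $V$ other than $\pm\lambda$ and $\pm(\lambda-\alpha_i)$ satisfy $|\la\nu,\xi\ra|\leqslant m_1-1$.

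Let $\eta$ be any positive cocharacter and $h=\la\lambda,\eta\ra>0$. For $u\in G$ and real $z>1$ put
\begin{equation}\label{arc}
\rho=z^{m_1-1/2},\qquad g(u,z)=\big(\xi(z),\ u\,\eta(\rho^{1/h})\,u^{-1},\ 1,\ldots,1\big).
\end{equation}

\begin{lemma}\label{asymp}
Put $v=uv_+$, $w=uv_-$ and $\sigma_j^\pm=\beta_j(v,w)\pm\sqrt{r_j(v)r_j(w)}$. As $z\to\infty$, four eigenvalues of $H_V(g(u,z))$ are
$$z^{m_j}+\rho\,\sigma_j^\pm+o(\rho),\qquad j=0,1.$$
The other eigenvalues are $\rho\,\sigma+o(\rho)$, where the list of the numbers $\sigma$ agrees with $\sigma_2^+,\sigma_2^-$ up to zeros. The errors are locally uniform in $u$.
\end{lemma}

\begin{proof}
Put $M=\pi(u)\Pi_0\pi(u)^{-1}=(w,\cdot)\,v+(v,\cdot)\,w$. Then
$$\rho^{-1}H_V(g(u,z))=\rho^{-1}z^{m_0}\Pi_0+\rho^{-1}z^{m_1}\Pi_1+M+o(1),$$
so Lemma \ref{large} applies. The operator $\Pi_jM\Pi_j$ is the composition of a map to $\C^2$ and a map from $\C^2$. Their composition in the opposite order has the matrix
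$$\begin{pmatrix}\beta_j(v,w)&r_j(w)\\ r_j(v)&\beta_j(v,w)\end{pmatrix},$$
whose eigenvalues are $\sigma_j^\pm$. The two compositions have the same non-zero eigenvalues. For $j=0,1$ both act on planes, so they have the same eigenvalues.
\end{proof}

\begin{proposition}\label{orthirr}
If $V$ is non-trivial, orthogonal and not special, then $P_V$ is irreducible.
\end{proposition}

\begin{proof}
Suppose that $P_V=pp'$ is a product of two factors. The function $n_{P_V}$ equals $2$ at $\lambda$ and at $\lambda-\alpha_i$. So Propositions \ref{highest} and \ref{next} give $n_p(\lambda)=n_p(\lambda-\alpha_i)=1$.

Let $\mathcal D\subset G$ be a connected relatively compact open set which contains $1$ and meets the hypersurface of Lemma \ref{minors}. For large $z$ and all $u\in\mathcal D$, the eigenvalues of $H_V(g(u,z))$ lie in three disjoint discs of radius $O(\rho)$ centred at $z^{m_0}$, $z^{m_1}$ and $0$. By continuity, the number of roots of $p$ in each disc does not depend on $u$. For $u=1$ the tuple lies in $T^k$, so each of the first two discs contains exactly one root of $p$.

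These roots $\theta_0,\theta_1$ are holomorphic in $u$, and the functions $(\theta_j-z^{m_j})/\rho$ are uniformly bounded on $\mathcal D$. By Montel's theorem they converge, along a sequence $z\to\infty$, to holomorphic functions $\sigma_0,\sigma_1$. By Lemma \ref{asymp},
$$\big(\sigma_j-\beta_j(uv_+,uv_-)\big)^2=r_j(uv_+)\,r_j(uv_-),\qquad j=0,1.$$
So $q(uv_+)q(uv_-)$ is the square of a meromorphic function on $\mathcal D$. This contradicts Lemma \ref{minors}.
\end{proof}

Now let $V$ be special. Then $V=\bigotimes_{j\in J}S^{\lambda_j}\C^2$, where $J$ indexes the factors $SL_2$ which act non-trivially, and $\sum_j\lambda_j$ is even. For $u\in G$ with components $u^{(j)}\in SL_2$ put
$$\psi_+(u)=\prod_{j\in J}\big(u^{(j)}_{12}\big)^{\lambda_j},\qquad\psi_-(u)=\prod_{j\in J}\big(u^{(j)}_{21}\big)^{\lambda_j}.$$
Inversion in $SL_2$ exchanges the diagonal entries and changes the signs of the other two. So in the monomial basis of $V[\lambda]\oplus V[-\lambda]$ we have, for some function $\psi_0$,
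\begin{equation}\label{corner}
\Pi_0\big(\pi(u)+\pi(u)^{-1}\big)\Pi_0=\begin{pmatrix}\psi_0(u)&2\psi_+(u)\\ 2\psi_-(u)&\psi_0(u)\end{pmatrix}.
\end{equation}

\begin{proposition}\label{specialirr}
If $V$ is special, then $P_V$ has no repeated factor. It is irreducible if $k\geqslant3$.
\end{proposition}

\begin{proof}
Let $g_1=\eta(z)$, where $\eta$ is a positive cocharacter, $h=\la\lambda,\eta\ra$ and $z\to\infty$. Keep $g_2,\ldots,g_k$ in a compact set. Apply Lemma \ref{large} to the eigenspaces of $\pi(g_1)+\pi(g_1)^{-1}$. By (\ref{corner}), the two largest eigenvalues of $H_V(g)$ are
$$z^h+\sum_{l\geqslant2}\psi_0(g_l)\pm2\sqrt{\Psi}+o(1),\qquad\Psi=\Big(\sum_{l\geqslant2}\psi_+(g_l)\Big)\Big(\sum_{l\geqslant2}\psi_-(g_l)\Big).$$
Since $\Psi\not\equiv0$, the polynomial $P_V$ has a simple root at some point. So it is not a square, and the first statement follows from Corollary \ref{atmosttwo}.

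If $P_V=pp'$, then $n_p(\lambda)=1$. We argue as in the proof of Proposition \ref{orthirr}, with $(g_2,\ldots,g_k)$ in place of $u$. This shows that $\Psi$ is the square of a holomorphic function on any connected relatively compact open neighbourhood of the identity in $G^{k-1}$.

For $k\geqslant3$, choose a point at which $\psi_+(g_2)\neq0$, the first sum in $\Psi$ vanishes, and the second does not. Conjugating $g_2$ by $T$ rescales $\psi_+(g_2)$ by a non-trivial character, so $d\Psi\neq0$ at this point. Hence $\Psi$ is not a square near it.
\end{proof}

Corollary \ref{atmosttwo} and Propositions \ref{orthirr} and \ref{specialirr} together prove Theorem \ref{introirr}.

\section{Linear independence of the roots}\label{secindep}

\begin{theorem}\label{indep}
Let $\mathcal V$ be a finite set of irreducible representations of $G$, no two of which are isomorphic or dual to each other. If $k=2$, assume that none of them is special. Then the roots of $\prod_{V\in\mathcal V}P_V$ in an algebraic closure of $\C(G^k)$ are linearly independent over $\C$.
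\end{theorem}

\begin{proof}
The polynomials $P_V$, $V\in\mathcal V$, are irreducible and distinct, so the roots $\theta$ are distinct. Suppose that $\sum_\theta c_\theta\theta=0$ is a non-trivial relation. We discard the representations all of whose roots have coefficient zero.

Choose a positive cocharacter $\eta$ which separates the weights of the members of $\mathcal V$ and of their duals. Let $\lambda$ be the one among these weights for which $h=\la\lambda,\eta\ra$ is maximal. It is the highest weight of any of these representations in which it occurs. After replacing a member of $\mathcal V$ by its dual, we may assume that $\lambda$ is the highest weight of $V\in\mathcal V$. Then
\begin{equation}\label{lower}
|\la\nu,\eta\ra|<h
\end{equation}
for all weights $\nu\neq\pm\lambda$ of $V$ and for all weights $\nu$ of the other members of $\mathcal V$. If $h=0$, then $\mathcal V$ consists of the trivial representation, whose only root is $2k\neq0$. So $h>0$.

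Fix a root $\theta_0$ of $P_V$ with $c_{\theta_0}\neq0$. Since $P_V$ is monic and irreducible, the ring $\C[G^k][\theta_0]$ is isomorphic to $\C[G^k][t]/(P_V)$. So for any $g\in G^k$ and any eigenvalue $t_0$ of $H_V(g)$, evaluation at $g$ extends to this ring by $\theta_0\mapsto t_0$. The other roots are integral over $\C[G^k]$, so the homomorphism extends to the ring generated by all of them. We obtain the following.

\smallskip
$(*)$ \emph{For any $g\in G^k$, the roots of the numerical polynomials $P_{V'}(g)$, $V'\in\mathcal V$, counted with multiplicities, satisfy a linear relation with the coefficients $c_\theta$ in some order. The coefficient $c_{\theta_0}$ can be placed at any prescribed root of $P_V(g)$.}
\smallskip

In particular, there is no sequence of points $g$ along which one root of $P_V(g)$ is of larger order than all the other roots. We distinguish three cases.

\smallskip
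\emph{Case 1: $V$ is not orthogonal.} Take $g=(\eta(z),1,\ldots,1)$ with $z\to\infty$. By (\ref{topmult}) and (\ref{lower}), one root is asymptotic to $z^h$ and all the others are $o(z^h)$. This contradicts $(*)$.

\smallskip
\emph{Case 2: $V$ is special.} Then $k\geqslant3$. For $j\in J$ write the $j$-th component of $\eta(z)$ as $\operatorname{diag}(z^{\eta_j},z^{-\eta_j})$, so that $\eta_j>0$ and $h=\sum_{j\in J}\lambda_j\eta_j$. Choose $b\in\C$ with $2b^{\sum_j\lambda_j}=1$. Put $g_1=\eta(z)$ and
$$g_2^{(j)}=\begin{pmatrix}1&bz^{\eta_j}\\0&1\end{pmatrix},\qquad g_3^{(j)}=\begin{pmatrix}1&0\\bz^{\eta_j}&1\end{pmatrix},\qquad j\in J.$$
Let the other components of $g_2,g_3$, and the other elements $g_l$, be trivial.

On $V$, the only matrix entries of $g_2^{\pm1}$ and $g_3^{\pm1}$ of order $z^h$ are those between $V[\lambda]$ and $V[-\lambda]$. By (\ref{corner}), the limit of $z^{-h}H_V(g)$ acts by $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ on $V[\lambda]\oplus V[-\lambda]$ and by zero on the other weight spaces.

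Let $V'\neq V$ be a member of $\mathcal V$ with highest weight $\lambda'$. The entries of $g_2^{\pm1},g_3^{\pm1}$ on $V'$ are $O(z^{h'})$, where $h'=\sum_{j\in J}\lambda'_j\eta_j$. The values of $\eta$ on the weights $\lambda'$ and $\lambda'-\sum_{j\in J}\lambda'_j\alpha_j$ of $V'$ differ by $2h'$, so $h'<h$ by (\ref{lower}). Thus one root is asymptotic to $2z^h$ and all the others are $o(z^h)$. This contradicts $(*)$.

\smallskip
\emph{Case 3: $V$ is orthogonal and has an admissible root.} We use the tuples $g(u,z)$ of (\ref{arc}) with the present $\eta$. Fix $u$. For $V'\neq V$, inequality (\ref{lower}) shows that $H_{V'}(g(u,z))$ differs by $o(\rho)$ from a diagonal matrix with entries of the form $z^l+z^{-l}$, $l\in\mathbb Z$. By Gershgorin's theorem, each of its eigenvalues is $z^l+z^{-l}+o(\rho)$ for one of these $l$. The eigenvalues on $V$ are given by Lemma \ref{asymp}.

Apply $(*)$ with $c_{\theta_0}$ placed at a root near $z^{m_0}$. Pass to a sequence $z\to\infty$ along which each coefficient stays with the same asymptotic expression. We get
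$$F(z)+\rho\,\Phi+o(\rho)=0,\qquad\Phi=\sum_{j=0}^2\big(c_j^+\sigma_j^++c_j^-\sigma_j^-\big).$$
Here $F$ is a Laurent polynomial, the numbers $c_j^\pm$ belong to the finite set $\{c_\theta\}\cup\{0\}$, and $(c_0^+,c_0^-)\neq(0,0)$. Since $\rho$ is a non-integral power of $z$, the ratio $F(z)/\rho$ tends to $0$ or to $\infty$. Hence $\Phi=0$.

So one of finitely many relations $\Phi=0$ holds at every pair $(v,w)=(uv_+,uv_-)$. By homogeneity the same is true after rescaling $v$ and $w$. By the Bruhat decomposition, the pairs so obtained form a dense open subset of $\mathcal C\times\mathcal C$. None of $r_0$, $r_1$ and $r_2=-r_0(1+q)$ vanishes identically, by Lemma \ref{minors}. Choose a small ball in this open subset on which all $r_j(v)$ and $r_j(w)$ are non-zero, and fix holomorphic branches of the square roots there. One of the relations holds identically on the ball. We write it as
\begin{equation}\label{relation}
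\sum_{j=0}^2\kappa_j\beta_j(v,w)+\sum_{j=0}^2\delta_j\sqrt{r_j(v)r_j(w)}=0,\qquad(\kappa_0,\delta_0)\neq(0,0).
\end{equation}

Act on $v$ alone by elements of $T$ close to the identity. The functions $r_j(v)$ do not change, so the first sum does not change. Let $v[\nu]$ be the component of $v$ of weight $\nu$. For every weight $\nu$ of $V$ the function $(v[\nu],w)$ is not identically zero on the ball, since $\mathcal C$ is irreducible and spans $V$. Hence $\kappa_j=0$ whenever the image of $\Pi_j$ has a non-zero weight. In particular $\kappa_0=\kappa_1=0$.

We also get $\kappa_2=0$, unless $V$ has only the four non-zero weights $\pm\lambda$, $\pm(\lambda-\alpha_i)$. In that case $G$ acts through a simple group of rank two. The non-zero Weyl orbits have $3$ or $6$ elements in type $A_2$, and $6$ or $12$ elements in type $G_2$. So the type is $B_2$, and the orthogonal representation $V$ is the five-dimensional one. Then $\Pi_2$ has rank one and $\beta_2^2=r_2(v)r_2(w)$, so the term $\kappa_2\beta_2$ can be absorbed in $\delta_2$.

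Dividing (\ref{relation}) by $\sqrt{r_0(v)r_0(w)}$, we now obtain
$$\delta_0+\delta_1\sqrt{q(v)q(w)}+\delta_2\sqrt{(1+q(v))(1+q(w))}=0.$$
Since $q$ is not constant, the pairs $(x,y)=(q(v),q(w))$ fill an open subset of $\C^2$. The functions $1$, $xy$ and $(1+x)(1+y)$ lie in distinct square classes of $\C(x,y)$, so their square roots are linearly independent. Hence $\delta_0=0$, which contradicts $(\kappa_0,\delta_0)\neq(0,0)$.
\end{proof}

\section{Simple spectrum on the compact group}\label{secfinal}

The connected manifold $K^k$ is Zariski dense in $G^k$. So a non-zero regular function on $G^k$ restricts to a non-zero real analytic function on $K^k$, whose zero set has measure zero. We apply this to countably many functions. The use of discriminants and resultants below follows \cite{S}.

\begin{proof}[Proof of Theorem \ref{introsimple}]
By Theorem \ref{introirr}, the discriminant of each $P_V$ is a non-zero regular function. By Corollary \ref{atmosttwo}, so is the resultant of $P_V$ and $P_{V'}$ whenever $V'\not\simeq V,V^*$. For almost every $g\in K^k$ none of these functions vanishes. This gives statements (1) and (2).

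For such $g$, the Peter--Weyl theorem shows that an eigenspace of $H(g)$ in $L^2(K,\C)$ is isomorphic to $V$ with $V$ orthogonal, to $V\oplus V$ with $V$ symplectic, or to $V\oplus V^*$ with $V$ not self-dual. Each of these is the complexification of an irreducible real representation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introindep}]
If $k=2$, the hypothesis excludes special representations. Let $\mathcal V$ be as in Theorem \ref{indep}, with roots $\theta_1,\ldots,\theta_n$, and let $c\in\overline{\Q}^{\,n}$ be non-zero. The product
$$\prod_{\varsigma\in\mathfrak S_n}\big(c_1\theta_{\varsigma(1)}+\ldots+c_n\theta_{\varsigma(n)}\big)$$
is symmetric in the roots, so it is a regular function on $G^k$. It is non-zero by Theorem \ref{indep}. There are countably many pairs $(\mathcal V,c)$, so for almost every $g$ none of these products vanishes. Any finite set of eigenvalues of $H(g)$ is contained in the set of roots of $\prod_{V\in\mathcal V}P_V(g)$ for some $\mathcal V$. Hence it is linearly independent over $\overline{\Q}$.
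\end{proof}

\begin{corol}
Let $d\geqslant3$ and $k\geqslant2$. For almost every $g\in SO(d)^k$ the Hecke operator on $L^2(S^{d-1})$ has simple spectrum. If $d\geqslant5$ or $k\geqslant3$, then moreover:
\begin{enumerate}
\item for almost every $g$ its eigenvalues are linearly independent over $\overline{\Q}$;
\item for each $L$, there is a dense subset of $SO(d)^k$, consisting of tuples of rational matrices, on which the characteristic polynomial on spherical harmonics of degree $\ell$ is irreducible over $\Q$ for all $\ell\leqslant L$.
\end{enumerate}
\end{corol}

\begin{proof}
The spaces of spherical harmonics are irreducible, orthogonal and pairwise non-isomorphic. So the first statement and (1) follow from Theorems \ref{introsimple} and \ref{introindep}.

These representations are defined over $\Q$. The Cayley transform identifies $SO(d)^k$ birationally over $\Q$ with an affine space, and maps its real points onto a dense subset of $SO(d)^k$. By Theorem \ref{introirr}, the characteristic polynomials are irreducible over the function field of this affine space. By Hilbert's irreducibility theorem, the rational points at which finitely many irreducible polynomials stay irreducible over $\Q$ are dense in the real topology \cite[Chapter 9]{L}. This gives (2).
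\end{proof}

\end{document}
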